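\documentclass[11pt, oneside, a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Om}{\Omega}
\newcommand{\OmK}{[\Omega]^k}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cvd}{\hspace*{\fill}{\rm \hbox{\vrule height 0.2 cm width 0.2cm}}\medskip}
\newcommand{\pf}{\noindent\textit{Proof.\/} }
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title{Minimal finite covers of the $k$-subsets of an infinite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om$ be an infinite set, $k\geq 2$, and $\Gamma_0$ the group of a free finite cover of the set of $k$-subsets of $\Om$, with any fibre group and any binding group $B$. We classify the closed subgroups of $\Gamma_0$ which are minimal subject to projecting onto $\Sym(\Om)$. They correspond to the minimal members of an explicit family of subgroups of a finite group. They fall into at most $|B|$ conjugacy classes, and this bound is sharp. When $B$ is hypercentral in the fibre group we list them in closed form. Evans and Pastori had solved the case of binding group $\Z_2$ and fibre group $\Z_4$.
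\end{abstract}

\section{Introduction and background on finite covers}

Finite covers are among the building blocks of totally categorical structures \cite{Hr, EMI}. Describing the finite covers of a structure amounts to describing certain extensions of its automorphism group by profinite groups, and we work entirely with the groups. We first fix terminology, following \cite{EMI} and \cite{EP}.

Throughout, $\Om$ is an infinite set, $G=\Sym(\Om)$ and $k\geq 2$. Permutations act on the left, and permutation groups carry the topology of pointwise convergence. We write $[X]^k$ for the set of $k$-subsets of $X$. We put $[n]=\{1,\dots,n\}$, and $[n]^k$ is the set of its $k$-subsets. The transposition $(i\ i{+}1)$ in $\Sym_n$ is denoted by $s_i$.

A \emph{finite cover} of $\langle \OmK;G\rangle$ is a closed permutation group on a set $C$, together with a finite-to-one surjection $C\to\OmK$ whose fibres it permutes, the induced group on $\OmK$ being $G$. Its \emph{kernel} is the kernel of the map to $G$. The groups induced on the fibre $\Delta$ over $w\in\OmK$ by the stabilizer of $\Delta$ and by the kernel are the \emph{fibre group} $F_0$ and the \emph{binding group} $B\unlhd F_0$. The cover also determines a continuous epimorphism $G_w\to F_0/B$. As $\Sym(\Om\setminus w)$ has no proper open normal subgroup, this is in effect an epimorphism $\chi:\Sym_k\to F_0/B$.

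For given data $(F_0,B,\chi)$ there is a unique cover with kernel $K_0=B^{\OmK}$, called the \emph{free} cover, and its group $\Gamma_0$ contains a copy of every cover with these data (\cite{EMI}, Lemmas 2.1.2 and 2.1.3). A subgroup of $\Gamma_0$ is \emph{full} if it is closed and maps onto $G$. It is \emph{minimally full} if it is minimal with this property.

Evans and Pastori (\cite{EP}, Theorem 1.2) found the minimally full subgroups when $F_0=\Z_4$, $B=\Z_2$ and $\chi$ is the sign. They form one conjugacy class, consisting of $\Gamma_0$ alone if $k=2$. The proof uses continuous cohomology and Gray's description \cite{Gr} of the closed submodules of $\Z_2^{\OmK}$. We solve the problem for arbitrary data, with no assumption that $B$ is abelian.

It is convenient to replace the data by the group
\[F=\{(f,s)\in F_0\times\Sym_k : fB=\chi(s)\}\]
and its projection $\pi:F\to\Sym_k$, whose kernel we identify with $B$. Every epimorphism from a finite group onto $\Sym_k$ arises in this way. Fix a linear order on $\Om$.

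\begin{defn}\rm\label{Pdef}
Let $X$ be linearly ordered. For $Y\subseteq X$ of finite size $n$, let $e_Y:[n]\to Y$ be the increasing bijection, and for $g\in\Sym(X)$ put $g|_Y=e_{gY}^{-1}\,g\,e_Y\in\Sym_n$. Let $P(X)$ be the group of pairs $(\phi,g)$, where $g\in\Sym(X)$ and $\phi:[X]^k\to F$ satisfies $\pi(\phi(w))=g|_w$ for all $w$, with product
\[(\phi,g)(\psi,h)=(w\mapsto\phi(hw)\psi(w),\ gh).\]
Write $P_n=P([n])$. We say that $\gamma=(\phi,g)$ \emph{lies over} $g$, and we write $\gamma Y$ for $gY$. The \emph{restriction} of $\gamma$ to $Y$ is
\[\gamma|_Y=(w\mapsto\phi(e_Yw),\ g|_Y)\in P_n.\]
We identify $P_k$ with $F$, so that $\gamma|_w=\phi(w)$ for $w\in[X]^k$.
\end{defn}

The group $P(\Om)$ acts faithfully on $\Delta\times\OmK$ by $(\phi,g)(\delta,w)=(\phi(w)\delta,gw)$. The image is closed, has kernel $B^{\OmK}$ and has the given data, so we may take $\Gamma_0=P(\Om)$. We identify $b\in B$ with the constant function in the kernel $B^{[X]^k}$ of $P(X)\to\Sym(X)$.

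\begin{defn}\rm\label{tdef}
A \emph{lifting} is a tuple $t=(t_1,\dots,t_{k-1})$ from $F$ with $\pi(t_r)=s_r$ for all $r$. For $1\leq i<n$ let $T_{n,i}(t)\in P_n$ be the element over $s_i$ with
\[T_{n,i}(t)|_w=\begin{cases} t_r & \text{if $i,i+1\in w$ and $i$ is the $r$-th element of $w$,}\\ 1 & \text{if $\{i,i+1\}\not\subseteq w$.}\end{cases}\]
Put $H_n(t)=\langle T_{n,1}(t),\dots,T_{n,n-1}(t)\rangle\leq P_n$ and
\[\Gamma(t)=\{\gamma\in\Gamma_0 : \gamma|_Y\in H_{|Y|}(t)\text{ for all finite }Y\subseteq\Om\}.\]
\end{defn}

Our main result is the following.

\begin{theorem}\label{main}
Let $k\geq2$ and let the data be arbitrary.
\begin{enumerate}
\item[(i)] The minimally full subgroups of $\Gamma_0$ are the conjugates of those $\Gamma(t)$ for which the finite group $H_{2k}(t)$ is minimal, under inclusion, among the groups $H_{2k}(t')$ with $t'$ a lifting.
\item[(ii)] The groups $\Gamma(t)$ and $\Gamma(t')$ are conjugate in $\Gamma_0$ if and only if $H_{2k}(t')=bH_{2k}(t)b^{-1}$ for some $b\in B$.
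\item[(iii)] There are at most $|B|$ conjugacy classes of minimally full subgroups. For every $k$, equality holds when $F=B\times\Sym_k$ and $B$ is an elementary abelian $2$-group.
\end{enumerate}
\end{theorem}

In general the answer is thus a calculation in one finite group, not a closed list. This is to be expected, since the problem includes that of finding the minimal supplements to $B$ in $F$ (Section \ref{examples}). We do obtain a closed list for all data when $k=2$ (Corollary \ref{k2}), and for all $k$ when $B$ lies in the hypercentre of $F_0$, or equivalently of $F$. The latter case includes all central binding groups and all nilpotent fibre groups.

To state it, let $A$ be the last term of the lower central series of $F$; it maps onto $\Alt_k$. If $k\geq4$ put $z=[x,a]$, where $x\in F$ lies over $s_1$ and $a\in A$ lies over $s_1s_3$. If $k\leq3$ put $z=1$. For an abelian subgroup $J\leq B$, let $I_j(J)$ be the image of the map
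\[\alpha_{j,k}:J^{[\Om]^j}\to J^{\OmK},\qquad \alpha_{j,k}(f)(w)=\prod_{v\in[w]^j}f(v).\]

\begin{theorem}\label{closed}
Suppose $B$ lies in the hypercentre of $F$. Then $z$ is independent of the choices made, and $z^2=1$. The conjugacy classes of minimally full subgroups of $\Gamma_0$ are in bijection with the $B$-conjugacy classes of the subgroups
\[E(x)=\big\langle x,\ z^{\binom{k-2}{2}}\big\rangle\leq F,\]
where $x$ runs over the $2$-elements of $\pi^{-1}(s_1)$. The class corresponding to $E(x)$ contains $\Gamma(t(x))$, where $t(x)$ is given by $t_1=x$ and $t_{r+1}=a_rt_ra_r^{-1}$, with $a_r\in A$ over $s_rs_{r+1}$. This group has kernel $I_2(\langle x^2\rangle)\,I_4(\langle z\rangle)$.
\end{theorem}

For $F_0=\Z_4$ we recover the classification in \cite{EP}. For one of the two Schur double covers of $\Sym_k$, the number of classes turns out to depend on $k$ modulo $4$. The number $2k$ in Theorem \ref{main} comes from a result about all full subgroups.

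\begin{theorem}\label{local}
Let $\Sigma\leq\Gamma_0$ be full and $\gamma\in\Gamma_0$. Suppose that for each $Y\in[\Om]^{2k}$ there is $\sigma\in\Sigma$ with $\sigma Y=\gamma Y$ and $\sigma|_Y=\gamma|_Y$. Then $\gamma\in\Sigma$. For every $k$, the statement becomes false if $2k$ is replaced by $2k-1$.
\end{theorem}

Theorem \ref{local} is proved in Section \ref{sec:local}, and Theorems \ref{main} and \ref{closed} in Section \ref{sec:min}.

We mention the related work known to us, besides \cite{EP}. The case $k=1$ is due to Ziegler \cite{Zi}. Hrushovski's finite language theorem \cite{Hr} gives Theorem \ref{local} with $2k$ replaced by some number depending on $\Sigma$. For abelian $B$, that theorem dualizes to a bound on generating degrees of FI-modules of the kind proved in \cite{CE, Ba}, where differences along transpositions are also a basic tool; our proof is direct and covers non-abelian $B$. Evans and Rashwan \cite{ER} bound the number of classes of full subgroups in wreath products with nilpotent fibre group, and Corollary \ref{all} gives a bound without nilpotence.

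Lemma \ref{straighten} is a version of the known splitting of finite covers of a dense linear order (Ivanov \cite{Iv}). Making a function depend only on order types is a standard use of Ramsey's theorem \cite{BP}, applied to permutation modules in \cite{Ev}. Restriction in the groups $H_n(t)$ is modelled on the deletion of strands from a braid; for extensions of $\Sym_n$ which are quotients of the braid group see \cite{DN}.

\section{Full subgroups and Ramsey's theorem}

Directly from Definition \ref{Pdef} we have
\begin{equation}\label{rule}
(\gamma\delta)|_Y=\gamma|_{\delta Y}\,\delta|_Y,\qquad (\gamma|_Y)|_Z=\gamma|_{e_YZ}.
\end{equation}
The sets $\{\delta:\delta Y=\gamma Y,\ \delta|_Y=\gamma|_Y\}$, for finite $Y$, form a base of neighbourhoods of $\gamma$ in $\Gamma_0$. The fibres of $\Gamma_0\to G$ are compact. For $\Sigma\leq\Gamma_0$ and finite sets $Y,Y'$ of the same size, put
\[\Sigma(Y,Y')=\{\sigma|_Y:\sigma\in\Sigma,\ \sigma Y=Y'\}.\]
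If $\Sigma$ is closed, then
\begin{equation}\label{closure}
\gamma\in\Sigma\iff \gamma|_Y\in\Sigma(Y,\gamma Y)\text{ for all finite }Y.
\end{equation}

Call $\Sigma$ \emph{straight} if it is full and $1\in\Sigma(Y,Y')$ whenever $|Y|=|Y'|$. In that case (\ref{rule}) shows that $\Sigma(Y,Y')$ depends only on $n=|Y|$ and is a subgroup $\Sigma_n\leq P_n$. It maps onto $\Sym_n$, and restrictions of its elements to $m$-sets lie in $\Sigma_m$. By (\ref{closure}), straight subgroups satisfy $\Sigma\leq\Sigma'$ if and only if $\Sigma_n\leq\Sigma'_n$ for all $n$.

\begin{lemma}\label{straighten}
Every full subgroup $\Sigma$ has a straight $K_0$-conjugate.
\end{lemma}

\pf For finite $X\subseteq\Om$, consider the set of $\kappa\in K_0$ such that $1\in(\kappa\Sigma\kappa^{-1})(Y,Y')$ for all $Y,Y'\subseteq X$ of equal size. Membership depends only on $\kappa|_X$, so the set is closed, and it shrinks as $X$ grows. By compactness it suffices to show that it is non-empty.

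Write $Y\sim Y'$ if $1\in\Sigma(Y,Y')$. This is an equivalence relation with at most $|P_n|$ classes of $n$-sets. Indeed, fix an $n$-set $Y_0$. Every $n$-set is $\sigma Y_0$ for some $\sigma\in\Sigma$, and if $\sigma|_{Y_0}=\sigma'|_{Y_0}$ then $\sigma'\sigma^{-1}$ shows that $\sigma Y_0\sim\sigma'Y_0$. By Ramsey's theorem there is a set $X'$ of size $|X|$ in which any two subsets of equal size are equivalent.

Take $\sigma\in\Sigma$ mapping $X$ increasingly onto $X'$. Then $\sigma|_X$ lies over the identity, so $\sigma|_X=\kappa|_X$ for some $\kappa\in K_0$. The element $\rho=\sigma\kappa^{-1}$ has $\rho|_X=1$, and $\kappa\Sigma\kappa^{-1}=\rho^{-1}\Sigma\rho$. So for $Y,Y'\subseteq X$ of equal size, $(\kappa\Sigma\kappa^{-1})(Y,Y')=\Sigma(\rho Y,\rho Y')$ contains $1$. \cvd

\begin{lemma}\label{constant}
Let $\Sigma,\Sigma'$ be straight and $\kappa\Sigma\kappa^{-1}\leq\Sigma'$, where $\kappa\in K_0$. Then $b\Sigma b^{-1}\leq\Sigma'$ for some $b\in B$. If either inclusion is an equality, so is the other.
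\end{lemma}

\pf By Ramsey's theorem, $\kappa$ takes a constant value $b$ on the $k$-subsets of some infinite set. Restricting to $n$-subsets of that set gives $b\Sigma_nb^{-1}\leq\Sigma'_n$. As $b\Sigma b^{-1}$ is straight with $n$-th group $b\Sigma_nb^{-1}$, it lies in $\Sigma'$. By (\ref{closure}), each of the two inclusions is an equality exactly when $|\Sigma_n|=|\Sigma'_n|$ for all $n$. \cvd

We turn to the groups $\Gamma(t)$, omitting $t$ from $T_{n,i}(t)$ and $H_n(t)$ when it is fixed. For $Z\subseteq[n]$, the restriction $T_{n,i}|_Z$ is $T_{|Z|,r}$ if $i,i+1\in Z$ and $i$ is the $r$-th element of $Z$, and is $1$ otherwise. So by (\ref{rule}), restrictions of elements of $H_n$ to $m$-sets lie in $H_m$. It is also clear from (\ref{rule}) that $\Gamma(t)$ is a closed subgroup, and that $b\Gamma(t)b^{-1}=\Gamma(btb^{-1})$ for $b\in B$.

\begin{lemma}\label{extend}
Let $g\in G$, let $Y$ be finite, and let $h\in H_{|Y|}(t)$ lie over $g|_Y$. Then some $\gamma\in\Gamma(t)$ over $g$ has $\gamma|_Y=h$. In particular $\Gamma(t)$ is straight and $\Gamma(t)_n=H_n(t)$.
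\end{lemma}

\pf We first prove the finite analogue: if $u\in\Sym_n$, $Z\in[n]^m$ and $h\in H_m$ lies over $u|_Z$, then some $h'\in H_n$ over $u$ has $h'|_Z=h$.

Any $m$-set $Z$ can be moved to $[m]$ by adjacent transpositions which never interchange two of its points. So there is $c_Z\in H_n$ with $c_ZZ=[m]$ and $c_Z|_Z=1$. Multiplying by $c_{uZ}$ and $c_Z^{-1}$, we may assume that $Z=uZ=[m]$. Write $h$ as a word in the $T_{m,i}$ and take the same word in the $T_{n,i}$. Multiply it by a word in the $T_{n,j}$ with $j>m$ which induces $u$ on $[n]\setminus[m]$. The result is a suitable $h'$.

Hence for each finite $X\supseteq Y$ there is $\gamma\in\Gamma_0$ over $g$ with $\gamma|_Y=h$ and $\gamma|_X\in H_{|X|}$. The set of such $\gamma$ is compact and shrinks as $X$ grows. Any element of the intersection is as required. \cvd

\begin{prop}\label{contains}
Every straight subgroup $\Sigma$ contains $\Gamma(t)$ for some lifting $t$.
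\end{prop}

\pf For $p,q\geq0$, regard $[p+q+2]$ as $L<a<a'<R$ with $|L|=p$ and $|R|=q$. The \emph{type} of a $k$-subset $w$ is the pair $(|w\cap L|,\,w\cap\{a,a'\})$. There are finitely many types.

For very large $p$ and $q$, take an element $\gamma\in\Sigma_{p+q+2}$ over the transposition $(a\ a')$. By the product version of Ramsey's theorem we can shrink $L$ and $R$, keeping them as large as we wish, so that $\gamma|_w$ depends only on the type of $w$. There are finitely many functions from types to $F$, so one of them, $f$ say, occurs for arbitrarily large $L$ and $R$. Restricting again, we obtain for \emph{all} $p,q$ an element $\gamma_{p,q}\in\Sigma_{p+q+2}$ over $(a\ a')$ with $\gamma_{p,q}|_w=f(\text{type of }w)$.

Now fix $p,q$ and put $n=p+q+2$. Define $\kappa_0,\kappa_1,\kappa_2\in B^{[n]^k}$ by
\begin{align*}
\kappa_0(w)&=f(|w\cap(L\cup\{a\})|,\ \emptyset),\\
\kappa_1(w)&=f(|w\cap L|,\ w\cap\{a\}),\\
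\kappa_2(w)&=f(|w\cap(L\cup\{a\})|,\ w\cap\{a'\}).
\end{align*}
All three lie in $\Sigma_n$. They are the restrictions of $\gamma_{p+1,q+1}$, $\gamma_{p,q+1}$ and $\gamma_{p+1,q}$ obtained by omitting, respectively, both distinguished points, the second one, and the first one.

Put $\kappa=\kappa_1\kappa_0^{-1}\kappa_2$. If $a'\notin w$, then $\kappa_2(w)=\kappa_0(w)$ and so $\kappa(w)=\kappa_1(w)=\gamma_{p,q}|_w$. If $a\notin w$, then $\kappa_1(w)=\kappa_0(w)$ and so $\kappa(w)=\kappa_2(w)=\gamma_{p,q}|_w$. Thus $(\gamma_{p,q}\kappa^{-1})|_w=1$ unless $a,a'\in w$.

If $a,a'\in w$, then $(\gamma_{p,q}\kappa^{-1})|_w$ depends only on $r=|w\cap L|+1$, and not on $p$ or $q$. Call it $t_r$; it lies over $s_r$. Then $T_{n,p+1}(t)=\gamma_{p,q}\kappa^{-1}\in\Sigma_n$. As $p,q$ were arbitrary, $H_n(t)\leq\Sigma_n$ for all $n$. \cvd

\section{Restriction to $2k$ points}\label{sec:local}

In this section $\Sigma$ is straight and $K=\Sigma\cap K_0$. Elements of $K_0$ are said to \emph{agree on} a set $X$ if they have the same values on $[X]^k$; being \emph{trivial on} $X$ is defined similarly. For $\tau\in\Gamma_0$ and $\lambda\in K_0$ we have
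\[(\tau\lambda\tau^{-1})(\tau w)=\tau|_w\,\lambda(w)\,(\tau|_w)^{-1}.\]
Proposition \ref{contains} and Lemma \ref{extend} give the following.
\begin{enumerate}
\item[$(*)$] If $g\in G$ fixes a finite set $X$ pointwise, there is $\tau\in\Sigma$ over $g$ with $\tau|_X=1$. For such $\tau$, the functions $\lambda$ and $\tau\lambda\tau^{-1}$ agree on $X$.
\end{enumerate}
For finite $S\subseteq\Om$, let $K_S$ consist of the $\kappa\in K$ with $\kappa(w)=1$ whenever $S\not\subseteq w$. This is a compact subgroup, normalized by the elements of $\Sigma$ which fix $S$ pointwise. Note that $K_\emptyset=K$.

\begin{lemma}\label{onepoint}
Let $S,Z$ be disjoint finite sets, and let $y,y'$ be distinct points outside $S\cup Z$. If $\lambda\in K_S$ is trivial on $S\cup Z\cup\{y'\}$, then $\lambda$ agrees on $S\cup Z\cup\{y\}$ with an element of $K_{S\cup\{y\}}$.
\end{lemma}

\pf Put $X_0=S\cup Z\cup\{y\}$. By compactness of $K_S$, it is enough to find, for each finite $X\supseteq X_0$, an element of $K_S$ which agrees with $\lambda$ on $X_0$ and is trivial on $X\setminus\{y\}$.

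Using $(*)$ for the set $X_0$, we can conjugate $\lambda$ so as to move $y'$ outside $X$ without changing $\lambda$ on $X_0$. So assume that $y'\notin X$. By $(*)$ again, there is $\tau\in\Sigma$ over $(y\ y')$ with $\tau|_{X\setminus\{y\}}=1$. Then $\lambda'=\tau\lambda\tau^{-1}\in K_S$ agrees with $\lambda$ on $X\setminus\{y\}$. It is trivial on $X_0$, because $\lambda$ is trivial on $\tau^{-1}X_0$. So $\lambda(\lambda')^{-1}$ is as required. \cvd

\begin{lemma}\label{glue}
Let $S,Y$ be disjoint finite sets with $|S|=m\leq k$. Let $\kappa\in K_0$ satisfy $\kappa(w)=1$ for all $w\in[S\cup Y]^k$ not containing $S$. Suppose that, for every $Z\subseteq Y$ with $|Z|\leq2(k-m)$, the function $\kappa$ agrees on $S\cup Z$ with an element of $K_S$. Then $\kappa$ agrees on $S\cup Y$ with an element of $K_S$.
\end{lemma}

\pf We use downward induction on $m$. If $m=k$, only the value at $S$ matters, and the hypothesis for $Z=\emptyset$ suffices.

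Let $m<k$ and use induction on $|Y|$. We may assume $|Y|>2(k-m)$. Choose $y\in Y$. By the inner induction, $\kappa$ agrees on $S\cup(Y\setminus\{y\})$ with an element of $K_S$. Dividing by this element preserves the hypotheses and the conclusion. So we may assume that $\kappa(w)=1$ for all $w\in[S\cup Y]^k$ not containing $S'=S\cup\{y\}$.

Let $Z\subseteq Y\setminus\{y\}$ with $|Z|\leq2(k-m-1)$, and choose $y'\in Y\setminus(Z\cup\{y\})$. By hypothesis, $\kappa$ agrees on $S\cup Z\cup\{y,y'\}$ with some $\lambda\in K_S$. This $\lambda$ is trivial on $S\cup Z\cup\{y'\}$. So by Lemma \ref{onepoint}, $\kappa$ agrees on $S'\cup Z$ with an element of $K_{S'}$. The outer induction, applied to $S'$ and $Y\setminus\{y\}$, now shows that $\kappa$ agrees on $S\cup Y$ with an element of $K_{S'}\leq K_S$. \cvd

\noindent\textit{Proof of Theorem \ref{local}:\/} The statement is invariant under conjugation, so by Lemma \ref{straighten} we may take $\Sigma$ to be straight. Multiplying by an element of $\Sigma$, we may assume that $\gamma\in K_0$.

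Let $|Y|=2k$, and take $\sigma\in\Sigma$ with $\sigma Y=Y$ and $\sigma|_Y=\gamma|_Y$. Then $\sigma$ fixes $Y$ pointwise. By $(*)$ there is $\tau\in\Sigma$ with the same image in $G$ as $\sigma$ and with $\tau|_Y=1$. So $\tau^{-1}\sigma\in K$ agrees with $\gamma$ on $Y$. By Lemma \ref{glue} with $S=\emptyset$, the function $\gamma$ agrees with an element of $K$ on each finite set. As $K$ is closed, $\gamma\in K$.

For the last assertion take $F=\Z_2\times\Sym_k$, so that $\Gamma_0=\Z_2^{\OmK}\rtimes G$. Let $K$ consist of the functions whose values sum to $0$ over the $2^k$ transversals of any $k$ disjoint pairs. Then $\Sigma=K\rtimes G$ is a proper full subgroup. For $|v|<k$, the group $K$ contains the characteristic function $1_v$ of $\{u\in\OmK:u\supseteq v\}$. Let $|Y|=2k-1$ and $u,w\in[Y]^k$. Then $u\cap w\neq\emptyset$, so $\sum_{v\subseteq w}1_v(u)=2^{|u\cap w|}$ is even. Thus $\sum_{v\subsetneq w}1_v\in K$ agrees on $Y$ with the characteristic function of $\{w\}$. Hence $K$ restricts onto $\Z_2^{[Y]^k}$, and no set of size $2k-1$ distinguishes $\Sigma$ from $\Gamma_0$. \cvd

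\section{Minimally full subgroups of $\Gamma_0$}\label{sec:min}

\subsection{The classification}

By Theorem \ref{local} and Lemma \ref{extend},
\begin{equation}\label{order}
\Gamma(t')\leq\Gamma(t)\iff H_{2k}(t')\leq H_{2k}(t).
\end{equation}

\noindent\textit{Proof of Theorem \ref{main}(i) and (ii):\/} By Lemma \ref{straighten} and Proposition \ref{contains}, every full subgroup contains a $K_0$-conjugate of some $\Gamma(t)$. So a minimally full subgroup is conjugate to some $\Gamma(t)$, and then $H_{2k}(t)$ is minimal by (\ref{order}).

Conversely, suppose that $H_{2k}(t)$ is minimal and $\Sigma\leq\Gamma(t)$ is full. Then $\kappa\Gamma(t')\kappa^{-1}\leq\Sigma$ for some $t'$ and some $\kappa\in K_0$. Lemma \ref{constant} gives $b\in B$ with $\Gamma(bt'b^{-1})\leq\Gamma(t)$, and this is an equality by (\ref{order}). By the same lemma, $\kappa\Gamma(t')\kappa^{-1}=\Gamma(t)$. So $\Sigma=\Gamma(t)$, which proves (i).

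Since $\Gamma_0=K_0\Gamma(t)$, every conjugate of $\Gamma(t)$ is a $K_0$-conjugate. So (ii) follows from Lemma \ref{constant} and (\ref{order}). \cvd

\subsection{Changing the lifting}

\begin{lemma}\label{moves}
Let $t$ be a lifting, and let $t'$ be defined in one of the following ways:
\begin{enumerate}
\item[(a)] $t'_r=t_r^e$, where $e$ is odd;
\item[(b)] $t'_r=d^{r-1}t_1d^{1-r}$, where $d=t_1t_2\cdots t_{k-1}$;
\item[(c)] $t'_1=t_1$ and $t'_{r+1}=(t_rt_{r+1})\,t'_r\,(t_rt_{r+1})^{-1}$.
\end{enumerate}
Then $t'$ is a lifting and $\Gamma(t')\leq\Gamma(t)$.
\end{lemma}

\pf That $t'$ is a lifting is a calculation in $\Sym_k$. Fix $n$, and write $T_i=T_{n,i}(t)$ and $T'_i=T_{n,i}(t')$. We must show that $T'_i\in H_n(t)$. In case (a), $T'_i=T_i^e$.

For the other cases, suppose that $T\in P_n$ lies over $s_j$ and that $U\in P_n$ satisfies $U|_w=U|_{s_jw}$ for all $w\in[n]^k$. Then (\ref{rule}) gives
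\begin{equation}\label{conj}
(UTU^{-1})|_{Uw}=U|_w\;T|_w\;(U|_w)^{-1}.
\end{equation}

(b) The element $D=T_1\cdots T_{n-1}$ lies over the cycle $(1\ 2\,\cdots\,n)$, and it moves the point $n$ past each of the other points once. So $D|_w=d$ if $n\in w$, and $D|_w=1$ otherwise. For $1\leq i<n$ put $U=D^{i-1}$. Then $U|_w=d^{r-1}$, where
\[r-1=|w\cap\{n-i+2,\dots,n\}|=|Uw\cap[i-1]|.\]
As $n-i+2\geq3$, we have $U|_w=U|_{s_1w}$. Also $U$ sends $1,2$ to $i,i+1$. By (\ref{conj}), $(UT_1U^{-1})|_{Uw}$ is $t'_r$ if $i,i+1\in Uw$, and is $1$ otherwise. So $T'_i=UT_1U^{-1}$.

(c) We have $T'_1=T_1$. For $i\leq n-2$ put $U=T_iT_{i+1}$, which sends $i,i+1,i+2$ to $i+1,i+2,i$. Let $r=|w\cap[i-1]|+1$. If $i+2\notin w$, then $U|_w=1$. If $i+2\in w$, then $U|_w$ is $1$, $t_r$ or $t_rt_{r+1}$ according as $w$ contains neither, one or both of $i,i+1$. In particular $U|_w=U|_{s_iw}$.

By (\ref{conj}), $(UT'_iU^{-1})|_{Uw}=1$ unless $i,i+1\in w$. If $i,i+1\in w$, the value is $t'_r$ when $i+2\notin w$, and $t'_{r+1}$ when $i+2\in w$. In both cases the subscript is the position of $i+1$ in $Uw$. Therefore
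\begin{equation}\label{braid}
T'_{i+1}=(T_iT_{i+1})\,T'_i\,(T_iT_{i+1})^{-1},
\end{equation}
and the claim follows by induction on $i$. \cvd

\noindent\textit{Proof of Theorem \ref{main}(iii):\/} Each of the $|B|^2$ pairs $(x,d)$, with $\pi(x)=s_1$ and $\pi(d)=s_1\cdots s_{k-1}$, gives a lifting $t_r=d^{r-1}xd^{1-r}$. Call these liftings \emph{cyclic}. They are permuted by $B$ under conjugation. By Lemma \ref{moves}(b), every minimally full subgroup is conjugate to $\Gamma(t)$ for a cyclic $t$. So it suffices to show that $B$ has at most $|B|$ orbits on cyclic liftings.

Let $t$ be given by $(x,d)$, and let $C_B(t)$ be the centralizer in $B$ of all its entries. For $b\in C_B(t)$, the pair $(x,db)$ also gives $t$. The orbit of $t$ has $|B:C_B(t)|$ members, and each is given by at least $|C_B(t)|$ pairs. So each orbit accounts for at least $|B|$ of the $|B|^2$ pairs, which proves the bound.

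If $F=B\times\Sym_k$ with $B$ an elementary abelian $2$-group, the $|B|$ liftings $t_r=(b,s_r)$ are fixed by $B$. The corresponding $H_k(t)$ are distinct complements to $B$ in $F$, and are normalized by $B$. Each such $\Gamma(t)$ contains a minimally full $\Gamma(t')$, by (i) and (\ref{order}), and necessarily $H_k(t')=H_k(t)$. By Lemma \ref{constant}, these $|B|$ minimally full subgroups are pairwise non-conjugate. \cvd

\begin{cor}\label{all}
Up to conjugacy, the full subgroups of $\Gamma_0$ are the groups
\[\{\gamma\in\Gamma_0:\gamma|_Y\in H\text{ for all }Y\in[\Om]^{2k}\},\]
where $H\leq P_{2k}$ contains some $H_{2k}(t)$. They fall into at most $|B|\,2^{N^2}$ conjugacy classes, where $N=\binom{2k}{k}\log_2|B|$.
\end{cor}

\pf Each such group is closed and contains some $\Gamma(t)$, so it is full. Conversely, a full subgroup is conjugate to a straight $\Sigma\geq\Gamma(t)$, where $t$ is one of at most $|B|$ representatives of the orbits of cyclic liftings. By Theorem \ref{local}, $\Sigma$ has the stated form with $H=\Sigma_{2k}$. This $H$ is determined by $t$ and by $H\cap B^{[2k]^k}$. A group of order $2^N$ has at most $2^{N^2}$ subgroups, since each is generated by at most $N$ elements. \cvd

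The corollary applies to the wreath product of any finite group $Q$ with $G$ acting on $k$-tuples of distinct points. Merging the fibres over the $k!$ orderings of each $k$-set exhibits this as a free cover of $\OmK$ with $B=Q^{k!}$.

\begin{cor}\label{k2}
If $k=2$, the conjugacy classes of minimally full subgroups of $\Gamma_0$ are in bijection with the conjugacy classes of cyclic $2$-subgroups of $F$ not contained in $B$.
\end{cor}

\pf A lifting is now a single element $x\in F\setminus B$, and $H_2(x)=\langle x\rangle$. By Lemma \ref{moves}(a), $\Gamma(x')\leq\Gamma(x)$ if and only if $x'\in\langle x\rangle$. So $\Gamma(x)$ is minimally full exactly when every odd power of $x$ generates $\langle x\rangle$, that is, when $x$ is a $2$-element. Now apply Lemma \ref{constant}, noting that $F=B\langle x\rangle$. \cvd

\subsection{Hypercentral binding groups}

Here $B$ lies in the hypercentre of $F$, and $A$ is the last term of the lower central series of $F$. So $F/A$ is nilpotent, $[A,F]=A$ and $\pi(A)=\Alt_k$. We use the following standard facts (see \cite{Rob}, and \cite{Sch} for $\Alt_k$).
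\begin{itemize}
\item The group $A$ centralizes the hypercentre of $F$, hence $B$.
\item If $M$ is central in a finite group $A$, then $M\cap[A,A]$ is isomorphic to a quotient of the Schur multiplier of $A/M$.
\item The Schur multiplier of $\Alt_k$ has order dividing $6$.
\end{itemize}
Our convention is $[u,v]=uvu^{-1}v^{-1}$. The letters $x,x'$ denote $2$-elements of $\pi^{-1}(s_1)$, and $F_x=A\langle x\rangle$. We prove Theorem \ref{closed} in four lemmas.

\begin{lemma}\label{central}
The group $B\cap F_x$ is central in $F_x$. The element $z$ is independent of the choices made, lies in $A\cap B$, and satisfies $z^2=1$.
\end{lemma}

\pf Put $M=A\cap B$, a central subgroup of $A$. Then $B\cap F_x=M\langle x^2\rangle$, and this is centralized by $A$. For the first claim it remains to show that $x$ centralizes $M$. As $B\langle x\rangle$ is nilpotent, $x$ centralizes the elements of $M$ of odd order.

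Let $A/A_1$ be the largest abelian $2$-quotient of $A$. Since $\Alt_k$ has no quotient of order $2$, we have $A=A_1M$. So $A/A_1$ is hypercentral in $F/A_1$, and $[A,F]=A$ forces $A=A_1$. Thus the Sylow $2$-subgroup of $M$ lies in $[A,A]$, and so has order at most $2$. It is normal in $F$, hence central.

Now let $k\geq4$ and $z=[x,a]$. Clearly $z\in M$. Multiplying $x$ by an element of $B$ does not change $z$, because $A$ centralizes $B$. Nor does multiplying $a$ by an element of $M$, by the first claim. Finally $1=[x^2,a]=z^2$. \cvd

In particular, conjugation in $F_x$ depends only on the image in $\Sym_k$ of the conjugating element. So the lifting $t(x)$ of Theorem \ref{closed} is well defined. Moreover, the operation of Lemma \ref{moves}(c) turns any lifting which has entries in $F_x$ and first entry $x$ into $t(x)$.

\begin{lemma}\label{shape}
If $\Gamma(t)$ is minimally full, then $\Gamma(t)=\Gamma(t(x))$ for some $x$.
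\end{lemma}

\pf Apply Lemma \ref{moves}(a) to make $t_1$ a $2$-element $x$, and then apply (b). We obtain a lifting $t'$ with $t'_1=x$ whose entries are conjugate to $x$ in $H_k(t)$. By minimality $\Gamma(t')=\Gamma(t)$, so these entries generate $H_k(t)$. The image of $H_k(t)$ in $F/A$ is therefore a nilpotent group generated by conjugates of the image of $x$, so it is generated by that element. Thus $t'$ has entries in $F_x$. By Lemma \ref{moves}(c) and minimality, $\Gamma(t')=\Gamma(t(x))$. \cvd

For $b\in B$ and $v\subseteq[n]$, let $b_v\in B^{[n]^k}$ take the value $b$ on the $k$-sets containing $v$, and $1$ elsewhere. Put $J_n=H_n(t(x))\cap B^{[n]^k}$.

\begin{lemma}\label{kernel}
The group $J_n$ is generated by the $(x^2)_v$ with $v\in[n]^2$ and the $z_v$ with $v\in[n]^4$. The kernel of $\Gamma(t(x))$ is $I_2(\langle x^2\rangle)\,I_4(\langle z\rangle)$.
\end{lemma}

\pf Write $t=t(x)$ and $T_i=T_{n,i}(t)$. The $t_r$ are conjugate in $F_x$ and $x^2$ is central there, so $t_r^2=x^2$. In $F_x$, the commutator of lifts of two commuting permutations is central and does not depend on the lifts. If $|r-r'|\geq2$, the pair $(s_r,s_{r'})$ is conjugate to $(s_1,s_3)$, so $[t_r,t_{r'}]=[x,xa]=z$. It follows that
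\[T_i^2=(x^2)_{\{i,i+1\}},\qquad [T_i,T_j]=z_{\{i,i+1,j,j+1\}}\quad(|i-j|\geq2).\]
For the second formula, note that if $w$ does not contain all four points, then at most one of $T_i,T_j$ contributes to $(T_iT_j)|_w$, and $(T_jT_i)|_w$ has the same value. The lifting $t$ is fixed by the operation of Lemma \ref{moves}(c), so (\ref{braid}) gives $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$.

By the Coxeter presentation of $\Sym_n$, the group $J_n$ is the normal closure in $H_n(t)$ of the displayed elements. Their values are central in $F_x$, so conjugation by $H_n(t)$ just permutes coordinates. This proves the first statement.

The group $I_2(\langle x^2\rangle)I_4(\langle z\rangle)$ is compact, and its restriction to any $n$-set is $J_n$. So it consists of all the elements of $K_0$ whose restrictions lie in the groups $J_n$, and this is the kernel of $\Gamma(t)$. \cvd

\begin{lemma}\label{compare}
We have $\Gamma(t(x'))\leq\Gamma(t(x))$ if and only if $x'\in E(x)$.
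\end{lemma}

\pf Put $\zeta=z^{\binom{k-2}{2}}$. Either condition implies $x'\in F_x$, so assume that $x'=xb$ with $b\in B\cap F_x$. Then $t(x')_r=t(x)_r\,b$ for all $r$, and hence
\[T_{n,i}(t(x'))=T_{n,i}(t(x))\,b_{\{i,i+1\}}.\]
We must therefore show that $b_v\in J_n$ for all $n$ and all $v\in[n]^2$ if and only if $b\in\langle x^2,\zeta\rangle$.

The product of the $z_u$ over the $4$-sets $u\supseteq v$ is $\zeta_v$. Together with Lemma \ref{kernel}, this gives the `if' direction.

Conversely, suppose that all the $b_v$ lie in $J_n$. Looking at values, we get $b\in\langle x^2,z\rangle$. So $b$ is a $2$-element, and we are done if $\zeta=z$. Otherwise $k\geq4$ and $\binom{k-2}{2}$ is even. Then $k\equiv2$ or $3\pmod4$, so $\binom k2$ is odd. Take $n=k+2$ and consider the homomorphism
\[\Lambda:\langle x^2,z\rangle^{[n]^k}\to\langle x^2,z\rangle,\qquad \Lambda(\kappa)=\prod_{w\in[n]^k}\kappa(w).\]
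For $u\in[n]^4$ we have $\Lambda(z_u)=z^{\binom{k-2}{2}}=1$, so $\Lambda(J_n)\leq\langle x^2\rangle$. But $\Lambda(b_v)=b^{\binom k2}$ is an odd power of $b$. Hence $b\in\langle x^2\rangle$. \cvd

\noindent\textit{Proof of Theorem \ref{closed}:\/} The group $E(x)$ is abelian. If $x'\in E(x)$, then $x'$ is an odd power of $x$ modulo $\langle\zeta\rangle$, so $E(x')=E(x)$. By Lemma \ref{compare}, there are no proper inclusions among the groups $\Gamma(t(x))$, and $\Gamma(t(x))=\Gamma(t(x'))$ if and only if $E(x)=E(x')$.

By Theorem \ref{main}(i) and (\ref{order}), each $\Gamma(t(x))$ contains a minimally full $\Gamma(t)$. By Lemma \ref{shape}, the latter is some $\Gamma(t(x'))$. So every $\Gamma(t(x))$ is minimally full, and every minimally full subgroup is conjugate to one of these.

Since $B$ centralizes $A$, we have $b\,t(x)\,b^{-1}=t(bxb^{-1})$ and $bE(x)b^{-1}=E(bxb^{-1})$ for $b\in B$. The bijection now follows from Lemma \ref{constant}. The remaining statements are Lemmas \ref{central} and \ref{kernel}. \cvd

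\subsection{Examples}\label{examples}

Suppose that $F_0$ is nilpotent and $B\neq F_0$. Then $\chi$ is the sign, $A=1\times\Alt_k$ and $z=1$. So for every $k$, the classes of minimally full subgroups correspond to the conjugacy classes of cyclic $2$-subgroups $\langle x\rangle$ of $F_0$ not contained in $B$, and the kernel is $I_2(\langle x^2\rangle)$. For $F_0=\Z_4$ there is one class, with kernel the image of $\alpha_{2,k}$. When $k=2$ this image is all of $K_0$. This agrees with \cite{EP}.

Next let $|B|=2$ and $k\geq4$. There are four extensions $F$ of $\Sym_k$ by $B$, distinguished by $x^2$ and $z$; those with $z\neq1$ are the Schur double covers \cite{Sch}. Writing $I_j=I_j(B)$, Theorem \ref{closed} gives the following.

\begin{center}
\begin{tabular}{cc|c|l}
$x^2$ & $z$ & kernel & number of classes\\ \hline
$1$ & $1$ & $1$ & $2$\\
$\neq1$ & $1$ & $I_2$ & $1$\\
$\neq1$ & $\neq1$ & $I_2I_4$ & $1$\\
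$1$ & $\neq1$ & $I_4$ & $1$ if $k\equiv0,1$ and $2$ if $k\equiv2,3\pmod4$
\end{tabular}
\end{center}

The second row is the case treated in \cite{EP}. For $k=4$ we have $I_4=K_0$, so the two Schur covers of $\Sym_4$ give further free covers with no proper full subgroup.

Finally, let the data be arbitrary and let $F_1$ be a minimal supplement to $B$ in $F$. Choose a lifting $t$ with entries in $F_1$, and a minimally full $\Gamma(t')\leq\Gamma(t)$. Then $H_k(t')$ is a supplement contained in $F_1$, so it equals $F_1$. By Lemma \ref{constant}, non-conjugate minimal supplements give non-conjugate minimally full subgroups. A closed list for all data would thus include the conjugacy classes of complements in $B\rtimes\Sym_k$, and so $H^1(\Sym_k,B)$, for every finite module $B$.

The minimal supplements do not by themselves classify the minimally full subgroups. In the last row of the table, $F$ is its own unique minimal supplement, yet there are two classes when $k\equiv2,3\pmod4$.

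\end{document}
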